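\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tK}{\widetilde{K}}

\title{A short proof of the presentation of the weighted cactus groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The weighted cactus group $J_n^a$ is the $S_n$-equivariant fundamental group of the real Hassett space with weights $(1/a,\ldots,1/a,1)$. Levinson and Liu showed that it is presented by cactus relations and braid relations, using a decomposition of the space into products of permutahedra.

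We prove their theorem without a cell decomposition. The curves whose marked points are in order form a closed chamber, which we contract by an explicit formula. The translates of this chamber through a given curve are related by reversing blocks of a list. A covering space argument then gives the presentation. The presentation of the ordinary cactus group is not assumed, and follows from the same proof.
\end{abstract}

\maketitle

\section{Introduction}

Let $\overline{M_{0,n+1}}(\R)$ be the moduli space of real stable curves of genus $0$ with $n+1$ marked points, the first $n$ of which are permuted by $S_n$. This manifold is tiled by associahedra \cite{Kap,Dev}. Davis, Januszkiewicz and Scott \cite{DJS} computed its $S_n$-equivariant fundamental group from the dual cube complex, and Henriques and Kamnitzer \cite{HK} named the result the \textbf{cactus group} $J_n$. Ceyhan \cite{Cey} presented fundamental groups of unweighted real moduli spaces using paths transverse to the strata.

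Hassett \cite{Has} introduced spaces $\overline{M_{0,\mcA}}$ in which the marked points carry weights, and points of total weight at most $1$ may coincide. Levinson and Liu \cite{LL} extended the cactus presentation to the symmetric weights
\[
\mcA(a)=(\underbrace{\tfrac1a,\ldots,\tfrac1a}_{n},1),\qquad 1\le a\le n-1 .
\]
They cut the real locus into pieces by a distance algorithm, identify the closure of each piece with a product of permutahedra, and examine the $2$-skeleton of a double cover. Kristof-Tessier and Przytycki \cite{KP} point out that the resulting groups are among the blow-up groups of \cite[Theorem 4.7.2]{DJS}. That theorem also rests on the construction of a dual cell complex, which one must then compare with the moduli space. In \cite[Section 4]{LL}, Levinson and Liu note the lack of a simple argument, free of cell decompositions, that their relations are complete. This paper gives one.

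\subsection{Statement of Results}

The \textbf{weighted cactus group} is
\[
J_n^a:=\pi_1^{S_n}\big(\overline{M_{0,\mcA(a)}}(\R)\big).
\]
Let $w_{p,q}\in S_n$ be the reversal of the interval $\{p,\ldots,q\}$.

\begin{thm}[Levinson--Liu \cite{LL}]\label{thm:main}
Let $3\le a\le n-1$. Then $J_n^a$ is presented by generators $s_{p,q}$, for $1\le p<q\le n$ with $q-p=1$ or $q-p\ge a$, and the relations
\begin{enumerate}
\item $s_{p,q}^2=1$;
\item $s_{p,q}s_{m,r}=s_{m,r}s_{p,q}$ for $p<q<m<r$;
\item $s_{p,q}s_{m,r}=s_{p+q-r,p+q-m}s_{p,q}$ for $p\le m<r\le q$;
\item $(s_{i,i+1}s_{i+1,i+2})^3=1$ for $1\le i\le n-2$.
\end{enumerate}
The natural map $J_n^a\to S_n$ takes $s_{p,q}$ to $w_{p,q}$.
\end{thm}

The proof uses a single closed chamber $K$, consisting of the curves whose marked points are in order. We show that $K$ is contractible and has a connected wall for each generator. The translates of $K$ through a given curve correspond to certain orderings of $[n]=\{1,\ldots,n\}$, and crossing a wall reverses a block of the ordering. Relations (1)--(4) generate all relations among these reversals. Since the universal cover is simply connected, there are no others.

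The only inputs are Hassett's construction of his spaces and the morphisms between them, elementary covering space theory, and the Coxeter presentation of $S_n$. We need no local charts or transversality. We neither use nor reprove the polytopal decomposition of \cite{LL}.

Section~\ref{sec:background} describes the points and the topology of the moduli space. Section~\ref{sec:chamber} proves Theorem~\ref{thm:main}, and Section~\ref{sec:braid} deduces normal generators for the kernel of $J_n\to J_n^a$.

\begin{rmk}[Double covers]
The reversal $w_{1,n}$ preserves $K$. We regard all of $K$ as the wall belonging to $s_{1,n}$. This generator then needs no separate treatment, and no double cover appears.
\end{rmk}

\subsection{Acknowledgments}

Several ideas below are borrowed. Section~\ref{subsec:proof} is a form of Poincar\'e's method of presenting a group from a fundamental domain, which Macbeath \cite{Mac} and Abels \cite{Abe} developed for general spaces. The embedding in Lemma~\ref{lem:embed} is that of a De Concini--Procesi model \cite{DP}. Rooted coordinates and gaps between marked points are used as in \cite{LL}, which follows \cite{IKLPR}. For $a=1$, the chamber $K$ is the associahedron of \cite{Kap,Dev}. Equation~\eqref{eq:compat} is the compatibility rule for conditional probabilities, which Morton \cite{Mor} relates to generalized permutahedra by a moment map. We need only contractibility, and prove it directly.

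\section{Setup and Background}\label{sec:background}

\subsection{Curves and moduli spaces}

An \emph{$\mcA$-stable curve} of genus $0$ is a tree of projective lines with weighted smooth marked points $x_1,\ldots,x_{n+1}$, subject to two conditions. The total weight at any point is at most $1$, and on each component the number of nodes plus the total weight exceeds $2$. We use the following facts from \cite[Theorem 2.1 and Sections 4.1 and 6]{Has}.
\begin{itemize}
\item These curves have a smooth projective moduli space $\overline{M_{0,\mcA}}$.
\item Forgetting marked points or lowering weights, and then contracting unstable components, defines a morphism of moduli spaces, provided that the total weight stays above $2$.
\item With $k$ points of weight $\frac1{k-1}$ and one of weight $1$, all stable curves are irreducible. Placing the last point at $\infty$ identifies the moduli space with the projective space of nonconstant $k$-tuples modulo affine maps.
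\end{itemize}
So $X:=\overline{M_{0,\mcA(a)}}(\R)$ is a compact manifold. Its points are the stable curves whose nodes and marked points are all real. A permutation $\sigma\in S_n$ acts by renaming $x_i$ as $x_{\sigma(i)}$.

Call a subset of $[n]$ \emph{large} if it has more than $a$ elements, and \emph{small} otherwise. Let $C\in X$. We name each irreducible component of $C$ by the set $S$ of those $i\in[n]$ for which it belongs to the chain of components joining $x_{n+1}$ to $x_i$, and we call the set $S$ itself a \emph{component}. Any two components are nested or disjoint. On the component $S$, choose a coordinate in which $x_{n+1}$, or the node leading to it, is at $\infty$. For $i\in S$, let $v_S(i)\in\R$ be the coordinate of $x_i$, or of the node leading to it.

If this component has $c$ nodes and $m$ marked points away from $\infty$, its stability condition is $c+m/a>1$. By induction from the outermost components, stability of $C$ therefore says that each $v_S$ is nonconstant, and that a level set of $v_S$ is large exactly when it comes from a node. Thus a point of $X$ amounts to the following data:
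\begin{quote}
a nonconstant function $v_{[n]}:[n]\to\R$, a nonconstant function $v_S$ on each large level set $S$ of $v_{[n]}$, a nonconstant function on each large level set of these, and so on, each up to $v\mapsto\lambda v+\mu$ with $\lambda\ne0$.
\end{quote}
The small level sets of the $v_S$ are the maximal sets of coincident marked points.

For a large set $R$, let $S$ be the smallest component containing $R$. By minimality $v_S|_R$ is nonconstant, so we may put
\[
\pi_R(C):=[\,v_S|_R\,]\in\Pj(\R^R/\text{constants}).
\]

\begin{lem}\label{lem:embed}
The maps $\pi_R$, for $R$ large, embed $X$ in a product of projective spaces.
\end{lem}

\begin{proof}
Forget the $x_i$ with $i\in[n]\setminus R$, and lower the weights of those with $i\in R$ to $\frac{1}{|R|-1}$. Exactly one component survives. On it, the images of the $x_i$ with $i\in R$ differ from that of $x_{n+1}$ and are not all equal, so it is the smallest component containing $R$. Hence $\pi_R$ is one of Hassett's morphisms, and is continuous. Since $\pi_S(C)=[v_S]$ for each component $S$, the $\pi_R(C)$ determine $C$ recursively, starting from $S=[n]$. A continuous injection from a compact space to a Hausdorff space is an embedding.
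\end{proof}

\subsection{The equivariant fundamental group}

Our base point is the smooth curve $C_0=(\Pj^1;1,\ldots,n,\infty)$. As in \cite{IKLPR,LL}, the group $J_n^a$ consists of the pairs $g=(\sigma,\gamma)$, where $\sigma\in S_n$ and $\gamma$ is a homotopy class of paths from $C_0$ to $\sigma C_0$. The product is $(\sigma,\gamma)(\sigma',\gamma')=(\sigma\sigma',\gamma*\sigma\gamma')$. We write $\bar g=\sigma$.

View the universal cover $\tX$ as the space of homotopy classes of paths $\delta$ starting at $C_0$. Then $g\cdot\delta=\gamma*\sigma\delta$ defines an action of $J_n^a$ on $\tX$ in which $g$ covers $\bar g$. The kernel of $g\mapsto\bar g$ is $\pi_1(X)$, acting by deck transformations.

\section{The Closed Chamber and the Presentation}\label{sec:chamber}

Assume $3\le a\le n-1$. Let $\mcI$ be the set of intervals $I=\{p,\ldots,q\}\subseteq[n]$ that are large or have two elements, and write $s_I=s_{p,q}$ and $w_I=w_{p,q}$. Let $\Gamma$ be the abstract group with generators $s_I$, for $I\in\mcI$, and relations (1)--(4).

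\subsection{The chamber and its walls}

The \textbf{chamber} $K\subseteq X$ is the set of curves for which every $v_S$ is monotone, that is, weakly increasing or weakly decreasing. Equivalently, every $\pi_R(C)$ is monotone, so $K$ is compact. The components of a curve in $K$ are intervals, because so are the level sets of a monotone function on an interval.

For $I\in\mcI$, the \textbf{wall} $K_I$ is
\[
K_I:=\begin{cases}
\{C\in K: I\text{ is a component of }C\}&\text{if $I$ is large},\\
\{C\in K: x_i=x_{i+1}\}&\text{if }I=\{i,i+1\}.
\end{cases}
\]
In both cases the condition says that $\pi_R(C)$ is constant on $I$ for every large $R\supsetneq I$, so $K_I$ is compact. Note that $K_{[n]}=K$.

\begin{lem}\label{lem:contract}
The chamber $K$ is contractible.
\end{lem}

\begin{proof}
We push $K$ into its smooth curves, which are parametrized by a convex set. In this proof, $I$ and $L$ range over large intervals.

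For $C\in K$, let $d_I=d_I(C)\in\R_{\ge0}^{n-1}$ be the vector of gaps of $\pi_I(C)$, scaled to have sum $1$. Its $i$-th entry is the difference of the values at $i+1$ and $i$ if $\{i,i+1\}\subseteq I$, and is $0$ otherwise. The $d_I$ are continuous and determine $C$, so they embed the compact space $K$ in a Euclidean space.

For $d\in\R^{n-1}_{\ge0}$, let $d|_L$ be the result of setting the gaps not inside $L$ to zero. Put $d(L)=\|d|_L\|$, where $\|\cdot\|$ is the $\ell^1$-norm. If $L\subseteq I$, the restriction of $\pi_I(C)$ to $L$ is either constant or equal to $\pi_L(C)$. Hence
\begin{equation}\label{eq:compat}
d_I|_L=d_I(L)\,d_L\qquad\text{if }L\subseteq I.
\end{equation}
If $I$ meets $L$, the gaps of $I\cup L$ outside $L$ are exactly the gaps of $I$ outside $L$. Applying \eqref{eq:compat} to $I\subseteq I\cup L$ gives $1-d_{I\cup L}(L)=d_{I\cup L}(I)\,(1-d_I(L))\le 1-d_I(L)$. Hence
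\begin{equation}\label{eq:mono}
d_I(L)\le d_{I\cup L}(L)\qquad\text{if }I\cap L\ne\varnothing.
\end{equation}

Let $D$ be the convex set of $d\in\R^{n-1}_{\ge0}$ with $d(L)>0$ for all $L$. Each $d\in D$ is the gap vector of a smooth curve in $K$, with $d_L=d|_L/d(L)$, and this defines a continuous map $D\to K$. For $C\in K$ and $0<\eps\le1$, let $h_\eps(C)$ be the smooth curve with gap vector
\[
d=\sum_I\eps^{-|I|}\,d_I(C)\ \in D .
\]
Fix $L$. By \eqref{eq:compat}, $d|_L=c\,d_L(C)+e$, where
\[
c=\sum_{I\supseteq L}\eps^{-|I|}d_I(L)>0,\qquad e=\sum_{I\not\supseteq L}\eps^{-|I|}d_I|_L .
\]
In a nonzero term of $e$, the interval $I$ meets $L$ and $|I\cup L|>|I|$. By \eqref{eq:mono}, the norm of this term is at most $\eps\cdot\eps^{-|I\cup L|}d_{I\cup L}(L)\le\eps c$. So $\|e\|\le n^2\eps c$, and
\[
\big\|d_L(h_\eps(C))-d_L(C)\big\|=\frac{\big\|\,e-\|e\|\,d_L(C)\,\big\|}{c+\|e\|}\le 2n^2\eps .
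\]
Thus $h_\eps$ tends uniformly to the identity as $\eps\to0$. So the identity of $K$ is homotopic to $h_1$, which factors through the convex set $D$.
\end{proof}

\begin{lem}\label{lem:walls}
If $I,L\in\mcI$ are nested or disjoint, then $K_I\cap K_L\neq\varnothing$. Each wall is nonempty and path connected.
\end{lem}

\begin{proof}
For the first claim, take as components $[n]$ and the large members of $\{I,L\}$. Choose each $v_S$ weakly increasing, with its nonsingleton level sets the maximal ones among the members of $\{I,L\}$ properly contained in $S$. The case $L=I$ shows that $K_I\ne\varnothing$.

Now let $C\in K_I$, with all $v_S$ chosen weakly increasing. Suppose $C$ has a component $T\ne I,[n]$. Then $T$ is a level set of some $v_S$, and we extend $v_T$ by zero to $S$. For small $t>0$, the function $v_S+tv_T$ is weakly increasing. Its level sets are those of $v_S$, except that $T$ is split into the level sets of $v_T$. Replacing $v_S$ and $v_T$ by this one function gives a curve $C_t\in K_I$ with one component fewer. We have $\pi_R(C_t)=[(v_S+tv_T)|_R]$ if $S$ is the smallest component of $C$ containing $R$, and $\pi_R(C_t)=\pi_R(C)$ otherwise. By Lemma~\ref{lem:embed}, the $C_t$ form a path starting at $C$.

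Repeating this, we reach a curve of $K_I$ with no components except $[n]$ and possibly $I$. Such curves are given by weakly increasing functions subject to the following conditions.
\begin{itemize}
\item If $I\ne[n]$, then $v_{[n]}$ is constant on $I$, and nonconstant on every large interval not contained in $I$.
\item If $I$ is large, then $v_I$ is nonconstant on every large interval contained in $I$.
\end{itemize}
These conditions are convex, since a weakly increasing $v$ is nonconstant on $\{p,\ldots,q\}$ exactly when $v(p)<v(q)$. So linear interpolation joins any two such curves in $K_I$.
\end{proof}

\subsection{The chambers through a curve}

Fix $C\in X$ and representatives $v_S$, and write $\sigma\in S_n$ as the list $\sigma(1),\ldots,\sigma(n)$. Then $C\in\sigma K$ if and only if every $v_S$ is monotone along this list. In that case each component occupies consecutive positions, and each $v_S$ has a \emph{direction}, increasing or decreasing. A \emph{block} of such a list is a component of $C$, or a pair of adjacent entries whose marked points coincide. So $C\in\sigma K_I$ if and only if, in addition, $\sigma(I)$ is a block.

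Reversing the block $B=\sigma(I)$ produces the list $\sigma w_I$. This changes the direction of $v_S$ for every component $S\subseteq B$. For any other component $S$, either $S\cap B=\varnothing$, or $B\subseteq S$ and $v_S$ is constant on $B$. The sequence of values of $v_S$ along the list is then unchanged. Hence $C\in\sigma w_IK_I$. Since $C$ was arbitrary and $w_I^2=1$, this proves that
\begin{equation}\label{eq:inv}
w_IK_I=K_I .
\end{equation}

Let $G(C)$ be the graph with vertex set $\{\sigma:C\in\sigma K\}$ and an edge from $\sigma$ to $\sigma w_I$, labeled $s_I$, whenever $C\in\sigma K_I$. Each edge has an opposite edge with the same label. A walk in $G(C)$ is a sequence of block reversals, and its labels spell a word in the generators of $\Gamma$.

\begin{exmp}
Let $n=6$ and $a=3$, and let $C$ be given by $v_{[6]}=(0,1,1,1,1,2)$ and $v_{\{2,3,4,5\}}=(0,0,0,1)$. The edges leaving the list $123456$ are labeled $s_{1,6}$, $s_{2,5}$, $s_{2,3}$ and $s_{3,4}$. They lead to $654321$, $154326$, $132456$ and $124356$, respectively.
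\end{exmp}

\begin{lem}\label{lem:local}
\leavevmode
\begin{enumerate}
\item[(i)] Each graph $G(C)$ is nonempty and connected.
\item[(ii)] The two sides of each of the relations \textup{(1)--(4)} are spelled by two walks with the same endpoints in some $G(C)$.
\item[(iii)] Every closed walk in $G(C)$ spells the identity of $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A vertex is the same as a choice of direction for each $v_S$ and of an order on each small level set: one sorts $[n]$ by $v_{[n]}$, then sorts each large level set $S$ by $v_S$, and so on. To pass from one vertex to another, go through the components in order of decreasing size, reversing each whose direction is wrong. Then correct the orders on the small level sets by reversing adjacent pairs.

(ii) If two blocks are nested or disjoint, then reversing either leaves the other a block, and the two orders of reversing them give the same list. Say they occupy the positions $I$ and $L$. The two orders spell $s_Is_L$ and $s_Ls_I$ if $I\cap L=\varnothing$, and they spell $s_Is_{w_I(L)}$ and $s_Ls_I$ if $L\subseteq I$. These are the two sides of (2) and (3), and every instance occurs by Lemma~\ref{lem:walls}. Reversing one block twice gives (1). For (4), take a smooth curve in $K$ whose only coincidence is $x_i=x_{i+1}=x_{i+2}$, which is stable because $a\ge3$.

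(iii) A component and any other block are nested or disjoint. By the proof of (ii), we may therefore exchange the reversal of a component with the preceding step of a walk, without changing the endpoints of the walk or the element of $\Gamma$ that it spells. Given a closed walk, move all reversals of components to the front. Bring reversals of the same component together, and cancel them in pairs by (1).

Now each component is reversed at most once. If $S$ were maximal among those that are reversed, then the direction of $v_S$ would change exactly once, which is impossible on a closed walk. So only reversals of adjacent pairs remain. They spell a word in the $s_{i,i+1}$ whose image in $S_n$ is trivial. Relations (1), (2) and (4) include the Coxeter relations of $S_n$, so this word is trivial in $\Gamma$.
\end{proof}

\subsection{Presentation of the weighted cactus group}\label{subsec:proof}

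\begin{proof}[Proof of Theorem~\ref{thm:main}]
The connected sets $\sigma K$ cover $X$, and $\sigma K$ meets $\sigma w_{i,i+1}K$, so $X$ is connected. By Lemma~\ref{lem:contract} and homotopy lifting, the inclusion of $K$ lifts to a map $\iota:K\to\tX$ taking $C_0$ to the constant path. Put $\tK=\iota(K)$ and $\tK_I=\iota(K_I)$.

\emph{Generators.} Let $I\in\mcI$ and let $g\in J_n^a$ lie over $w_I$. By \eqref{eq:inv}, both $\iota$ and $g\circ\iota\circ w_I$ are lifts of the inclusion $K_I\subseteq X$. For exactly one such $g$, which we call $g_I$, they agree at a chosen point. They then agree everywhere, since $K_I$ is connected. Hence $g_I\tK_I=\tK_I$.

\emph{Relations.} For $y\in\tX$, let $G(y)$ be the graph with vertex set $\{g\in J_n^a:y\in g\tK\}$ and an edge from $g$ to $gg_I$, labeled $s_I$, whenever $y\in g\tK_I=gg_I\tK_I$. Say $y$ lies over $C$. If $C\in\sigma K$, then exactly one $g$ over $\sigma$ takes $\iota(\sigma^{-1}C)$ to $y$. For this $g$, we have $y\in g\tK_I$ if and only if $C\in\sigma K_I$. So $g\mapsto\bar g$ is an isomorphism of labeled graphs $G(y)\cong G(C)$, and Lemma~\ref{lem:local} applies to the graphs $G(y)$. By part (ii), the $g_I$ satisfy (1)--(4). We obtain a homomorphism
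\[
\varphi:\Gamma\to J_n^a,\qquad s_I\mapsto g_I .
\]

\emph{Surjectivity.} The translates of $\tK$ form a locally finite family, because $\tK$ is compact and the deck group has finite index in $J_n^a$. So each $y$ has an open neighborhood $U_y$ meeting only those closed sets $g\tK$ and $g\tK_I$ that contain $y$. That is,
\begin{equation}\label{eq:semi}
G(y')\text{ is a subgraph of }G(y)\quad\text{for all }y'\in U_y .
\end{equation}
By Lemma~\ref{lem:local}(i), the vertices of $G(y)$ lie in a single left coset of $\varphi(\Gamma)$. By \eqref{eq:semi}, this coset is a locally constant function of $y$, so it is constant. Every element of $J_n^a$ is a vertex of some $G(y)$, so $\varphi$ is onto.

\emph{Injectivity.} A \emph{potential at $y$} is a function $f$ from the vertices of $G(y)$ to $\Gamma$ such that $f(gg_I)=f(g)s_I$ along every edge. By Lemma~\ref{lem:local}(i) and (iii), there is exactly one potential with a prescribed value at a prescribed vertex. So for $y'\in U_y$, restriction is a bijection from the potentials at $y$ to those at $y'$. Restriction is also transitive. Therefore the pairs $(y,f)$ form a covering space of $\tX$, whose sheets over $U_y$ are the sets $\{(y',f|_{G(y')}):y'\in U_y\}$.

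Since $\tX$ is simply connected, this covering has a continuous section $y\mapsto f_y$. For $g\in J_n^a$, the function $y\mapsto f_y(g)$ is locally constant on the connected set $g\tK$. Call its value $\psi(g)\in\Gamma$. Evaluating at a point of $g\tK_I$ gives $\psi(gg_I)=\psi(g)s_I$ for all $g$ and $I$. Every $u\in\Gamma$ is a product of the involutions $s_I$, so $\psi(\varphi(u))=\psi(1)\,u$. Hence $\varphi$ is injective.
\end{proof}

\begin{rmk}[The generators as paths]\label{rmk:paths}
By construction, $g_I=(w_I,\gamma)$, where $\gamma$ runs inside $K$ from $C_0$ to any point of $K_I$, and then inside $w_IK$ to $w_IC_0$. For example, one may move $x_p,\ldots,x_q$ linearly to their reversed positions, with a new component forming at the moment of collision if $I$ is large. For $I=[n]$, one may take the constant path. So the $g_I$ are the generators used in \cite{LL}.
\end{rmk}

\begin{rmk}[The unweighted case]\label{rmk:unweighted}
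For $a=1$, every interval with at least two elements is large, and no marked points coincide. This section then applies with all mention of coincident pairs and of relation (4) deleted. It shows that $J_n=J_n^1$ is presented by all the $s_{p,q}$ with relations (1)--(3), which recovers the presentation of \cite{DJS,HK}.
\end{rmk}

\section{Generalized braid relations}\label{sec:braid}

We finish with the statement about the kernel that prompted the comment in \cite[Section 4]{LL}. Write $t_i=s_{i,i+1}$.

\begin{cor}
Let $3\le a\le n-1$. The map $J_n\to J_n^a$ induced by lowering the weights is surjective, and its kernel is normally generated by the words
\[
s_{p,q}\,s_{p,q-1}\,t_{q-1}\cdots t_p,\qquad s_{p,q}\,t_{q-1}\cdots t_p\,s_{p+1,q}\qquad(2\le q-p\le a-1).
\]
\end{cor}

\begin{proof}
By Remarks~\ref{rmk:paths} and~\ref{rmk:unweighted}, the map sends $s_I$ to $s_I$ for $I\in\mcI$, so it is onto. The displayed words lie in the kernel, for the reason given in \cite{LL}. Each is trivial in $S_n$, and its image is a loop along which only $x_p,\ldots,x_q$ move, staying in the real segment $[p,q]$. These points may collide freely, so the loop factors through the cube $[p,q]^{q-p+1}$ and is contractible.

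Let $Q$ be the quotient of $J_n$ by the normal closure of these words. In $Q$, the first family expresses each $s_I$ with $I\notin\mcI$ in terms of the $t_i$, by induction on $|I|$. The two words with $q=p+2$ give relation (4). By Theorem~\ref{thm:main}, $s_I\mapsto s_I$ therefore defines a surjection $J_n^a\to Q$. Its composite with $Q\to J_n^a$ is the identity, so both maps are isomorphisms.
\end{proof}

\end{document}
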